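\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A direct proof of the spreading speed theorem]{A direct proof of the spreading speed theorem for the nonlocal Fisher-KPP equation with free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du, Li and Zhou proved that the free boundaries of the nonlocal Fisher-KPP model have a finite asymptotic speed exactly when the kernel has a finite first moment, and that this speed is determined by a unique semi-wave. We give a short proof of both results under the original hypotheses. The semi-wave and its speed come from a single application of Schauder's theorem. One piecewise linear function keeps the fixed point away from zero when the first moment is finite, and forces accelerating spreading when it is infinite. No traveling waves, perturbed problems or approximating kernels are used.
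\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the spreading speed of a nonlocal counterpart of the free boundary problem
\begin{equation}\label{local}
\begin{cases}
u_t-du_{xx}=f(u), & t>0,\ g(t)<x<h(t),\\
u(t,g(t))=u(t,h(t))=0, & t>0,\\
g'(t)=-\mu u_x(t,g(t)),\ \ h'(t)=-\mu u_x(t,h(t)), & t>0.
\end{cases}
\end{equation}
Du and Lin \cite{DLin} proposed \eqref{local} to describe an invading species with density $u$ and range $(g(t),h(t))$. For logistic $f$ they showed that the species either vanishes or spreads, and that in the second case the fronts have a finite asymptotic speed. More general $f$ were treated in \cite{DLou}.

The nonlocal model was introduced by Cao, Du, Li and Li \cite{CDLL}, and independently for $f\equiv0$ in \cite{CQW}. It reads
\begin{equation}\label{fb}
\begin{cases}
\displaystyle u_t=d\int_{g(t)}^{h(t)}J(x-y)u(t,y)\,dy-du+f(u), & t>0,\ g(t)<x<h(t),\\
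u(t,g(t))=u(t,h(t))=0, & t>0,\\
\displaystyle h'(t)=\mu\int_{g(t)}^{h(t)}\int_{h(t)}^{\infty}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
\displaystyle g'(t)=-\mu\int_{g(t)}^{h(t)}\int_{-\infty}^{g(t)}J(x-y)u(t,x)\,dy\,dx, & t>0,\\
u(0,x)=u_0(x),\ \ h(0)=-g(0)=h_0, & |x|\le h_0.
\end{cases}
\end{equation}
Here $d,\mu,h_0>0$, and $u_0\in C([-h_0,h_0])$ is positive in $(-h_0,h_0)$ and zero at $\pm h_0$. We set $u(t,x)=0$ for $x\notin[g(t),h(t)]$. The standing assumptions are
\begin{description}
\item[(J)] $J\in C(\R)\cap L^\infty(\R)$ is even and nonnegative, $J(0)>0$ and $\int_\R J=1$;
\item[(f)] $f\in C^1([0,\infty))$, $f(0)=f(1)=0$, $f>0$ in $(0,1)$, $f'(0)>0>f'(1)$, and $f(u)/u$ is nonincreasing for $u>0$.
\end{description}
Condition {\bf (f)} is called {\bf (f3)} in \cite{DLZ}. It implies that $f<0$ in $(1,\infty)$.

By \cite[Theorem 2.1 and Lemma 2.3]{CDLL}, problem \eqref{fb} has a unique solution for all $t>0$. The function $u$ is continuous on $[0,\infty)\times\R$ and positive exactly when $g(t)<x<h(t)$, while $h$ and $-g$ are increasing and $C^1$. These are the only facts about \eqref{fb} that we quote. One says that \emph{spreading happens} if, as $t\to\infty$,
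\[
(g(t),h(t))\to\R\quad\text{and}\quad u(t,\cdot)\to1\ \text{ locally uniformly in }\R.
\]
Criteria for spreading are given in \cite{CDLL}. Its rate depends on the condition
\begin{description}
\item[(J1)] $\displaystyle\int_{-\infty}^0\int_0^\infty J(x-y)\,dy\,dx=\int_0^\infty yJ(y)\,dy<\infty$.
\end{description}
Our aim is a simple proof of the following two theorems of Du, Li and Zhou \cite{DLZ}.

\begin{theorem}\label{thm1}
Assume {\bf (J)} and {\bf (f)}, and let $(u,g,h)$ be a solution of \eqref{fb} for which spreading happens.
\begin{itemize}
\item[(i)] If {\bf (J1)} holds, then $h(t)/t$ and $-g(t)/t$ converge, as $t\to\infty$, to the number $c_0>0$ given by Theorem \ref{thm2}.
\item[(ii)] If {\bf (J1)} fails, then $h(t)/t$ and $-g(t)/t$ tend to $+\infty$.
\end{itemize}
\end{theorem}

The speed is determined by the semi-wave problem
\begin{equation}\label{sw}
\begin{cases}
\displaystyle d\int_{-\infty}^0J(x-y)\phi(y)\,dy-d\phi+c\phi'+f(\phi)=0, & x<0,\\
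\phi(-\infty)=1,\quad\phi(0)=0,
\end{cases}
\end{equation}
together with the flux condition
\begin{equation}\label{flux}
c=\mu\int_{-\infty}^0\int_0^\infty J(x-y)\phi(x)\,dy\,dx.
\end{equation}

\begin{theorem}\label{thm2}
Assume {\bf (J)} and {\bf (f)}. Problem \eqref{sw}--\eqref{flux} has a solution $(c,\phi)\in(0,\infty)\times C^1((-\infty,0])$ with $\phi$ nonincreasing if and only if {\bf (J1)} holds. In that case there is exactly one such pair $(c_0,\phi_0)$, and $\phi_0'<0$ on $(-\infty,0]$.
\end{theorem}

Let us recall how these results have been proved. For the same equation posed on all of $\R$, monotone traveling waves exist precisely when $J$ has a finite exponential moment \cite{Y}, and the proof in \cite{DLZ} builds on this. For such kernels and fixed $c$, it solves \eqref{sw} with exterior value $\sigma>0$ in place of $0$. It then lets $\sigma\to0$, rules out a traveling wave in the limit, and studies the dependence on $c$ in order to meet \eqref{flux}. General kernels are reached by truncation, and part (ii) of Theorem \ref{thm1} needs a second truncation argument. Du and Ni \cite{DN1} simplified the perturbed problem, extended the theory to cooperative systems, and organized it around a dichotomy between semi-waves and traveling waves. This is also the route of Du's lecture notes \cite{Du}. The recent treatment of fractional diffusion in \cite{CDN} again passes through the perturbed problem and the exclusion of traveling waves.

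We solve \eqref{sw} and \eqref{flux} together, by iterating with the speed that \eqref{flux} assigns to the current profile. The only danger is that the profile collapses to zero. But a profile with small flux has small speed, and at small speeds a fixed linear ramp is a lower solution. A profile whose flux is not small has enough mass to lift its image above that ramp. So the profiles lying above the ramp form an invariant convex set. When {\bf (J1)} fails, a long enough ramp is a lower solution for any given speed, and this gives acceleration at once.

Several ingredients are borrowed. The integral operator in Section 2, uniqueness by comparison with multiples of a solution, and the upper solution in Lemma \ref{upper} are adapted from \cite{DLZ}. Schauder's theorem is a standard tool for wave profiles of given speed \cite{Ma}, and treating the speed as an unknown of a fixed point problem goes back at least to \cite{BNS}. Piecewise linear lower solutions were used by Du and Ni \cite{DN2} to estimate acceleration rates for algebraic kernels. The one-sided comparison in Lemma \ref{lower} is close to an argument of Li and Wang \cite{LW}, who truncate the kernel; we absorb its tail in a strict inequality instead. What we have not seen elsewhere is the invariant set of Lemma \ref{exist}, and the resulting proof free of approximation. The longer proofs also describe the semi-waves of all other speeds, which we neither need nor recover.

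Section 2 contains the proof of Theorem \ref{thm2}. Parts (i) and (ii) of Theorem \ref{thm1} are proved in Sections 3 and 4 respectively.

\section{The semi-wave and its speed}

It is convenient to use the distance $s=-x$ behind the front. A \emph{profile} is a bounded, continuous, nondecreasing function $q$ on $\R$ that vanishes on $(-\infty,0]$. We call it \emph{positive} if $q>0$ in $(0,\infty)$. Define
\begin{gather*}
a(s):=\int_s^\infty J(y)\,dy,\qquad F[q]:=\mu\int_0^\infty a(s)q(s)\,ds\in[0,\infty],\\
N_c[q]:=d(J*q-q)+f(q)-cq'.
\end{gather*}
At a corner $s>0$, $q'(s)$ means the left derivative. The function $a$ is nonincreasing and tends to $0$ at $+\infty$, and {\bf (J1)} says that $\int_0^\infty a<\infty$.

With $q(s)=\phi(-s)$ for $s\ge0$, the pairs in Theorem \ref{thm2} are the pairs $(c,q)$ in which $c>0$, $q$ is a profile of class $C^1$ on $[0,\infty)$, and
\begin{equation}\label{Q}
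N_c[q]=0\ \text{ on }[0,\infty),\qquad q(\infty)=1,\qquad c=F[q].
\end{equation}
By a solution of \eqref{Q} we always mean such a pair.

\subsection{A piecewise linear lower solution}
Let $\kappa:=2f(1/2)>0$, so that $f(u)\ge\kappa u$ on $[0,1/2]$. Let $r_L$ be the profile given by $r_L(s):=\min\{s/L,1\}$ for $s\ge0$.

\begin{lemma}\label{ramp}
Suppose that $c>0$ satisfies
\begin{equation}\label{cond}
d\int_{2c/\kappa}^\infty a(s)\,ds>2c.
\end{equation}
Then there is $L>0$ such that $N_c[\epsilon r_L]\ge\epsilon c/L$ in $(0,\infty)$ for all $\epsilon\in(0,1/2]$.
\end{lemma}

Note that \eqref{cond} holds for all small $c>0$, and for every $c>0$ if {\bf (J1)} fails.

\begin{proof}
Write $r=r_L$, fix $s>0$ and put $z=\min\{s,L\}$. Since $J$ is even, Fubini's theorem gives
\begin{align*}
(J*r-r)(s)&=\int_0^\infty J(y)[r(s+y)+r(s-y)-2r(s)]\,dy\\
&=\int_0^\infty a(y)[r'(s+y)-r'(s-y)]\,dy\\
&=\frac1L\left(\int_0^{L-z}a-\int_{s-z}^s a\right)\ \ge\ \frac1L\int_z^{L-z}a.
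\end{align*}
In the last step we used that $a$ is nonincreasing; the final integral is oriented. As $r(s)=z/L$ and $r'\le1/L$, we obtain
\[
\frac L\epsilon N_c[\epsilon r](s)\ge H(z)-c,\qquad H(z):=d\int_z^{L-z}a+\kappa z.
\]
With $b:=2c/\kappa$ and $L>2b$,
\[
H(z)\ge
\begin{cases}
d\int_b^{L-b}a, & 0\le z\le b,\\
\kappa b, & b\le z\le L/2,\\
\kappa L/2-d\int_0^La, & L/2\le z\le L.
\end{cases}
\]
For large $L$ all three bounds are at least $2c$, by \eqref{cond} and because $\int_0^La=o(L)$.
\end{proof}

\subsection{Existence of the semi-wave}
Fix $M:=d+\max_{[0,1]}|f'|$. For a profile $q\le1$ put
\[
G[q]:=dJ*q+(M-d)q+f(q).
\]
The function $u\mapsto(M-d)u+f(u)$ is nondecreasing on $[0,1]$. Hence $G[q](s)$ is nondecreasing in both $q$ and $s$, and
\begin{equation}\label{G}
d(J*q)(0)\le G[q](s)\le M\quad\text{for }s\ge0.
\end{equation}
For $c>0$ let $v=A_cq$ solve $cv'+Mv=G[q]$ on $[0,\infty)$, with $v=0$ on $(-\infty,0]$. Explicitly,
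\begin{equation}\label{A}
A_cq(s)=\int_0^{s/c}e^{-M\tau}G[q](s-c\tau)\,d\tau\quad\text{for }s\ge0.
\end{equation}
We read off three properties.
\begin{itemize}
\item[(a)] $A_cq$ is a profile, $A_cq\le1$, and $|(A_cq)'|\le M/c$.
\item[(b)] $A_cq$ is nondecreasing in $q$ and nonincreasing in $c$.
\item[(c)] If $q$ is Lipschitz and $N_c[q]\ge0$ in $(0,\infty)$, then $A_cq\ge q$.
\end{itemize}
For (c), note that $w=A_cq-q$ satisfies $w(0)=0$ and $cw'+Mw=N_c[q]$ almost everywhere in $(0,\infty)$.

\begin{lemma}\label{exist}
If {\bf (J1)} holds, then \eqref{Q} has a solution.
\end{lemma}

\begin{proof}
Fix $c_1>0$ satisfying \eqref{cond}, and let $r=r_L$ be the corresponding ramp from Lemma \ref{ramp}. For some $\epsilon\in(0,1/2]$ to be chosen, set
\[
\Omega:=\{\text{profiles }q:\ \epsilon r\le q\le1\},\qquad Sq:=A_{F[q]}\,q.
\]
For $q\in\Omega$ we have $0<F[\epsilon r]\le F[q]\le\bar c:=\mu\int_0^\infty a<\infty$. We claim that $S(\Omega)\subset\Omega$ for small $\epsilon$. By (a), we only have to check that $Sq\ge\epsilon r$.

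If $F[q]\le c_1$, then (b), (c) and Lemma \ref{ramp} give
\[
Sq\ge A_{c_1}(\epsilon r)\ge\epsilon r.
\]

Suppose that $F[q]>c_1$. Fix $R>0$ with $\mu\int_R^\infty yJ(y)\,dy\le c_1/2$. Since $q$ is nondecreasing and at most $1$,
\[
c_1<\mu\int_0^\infty J(y)\int_0^yq(s)\,ds\,dy\le\mu\int_0^\infty yJ(y)q(y)\,dy\le\mu R\,(J*q)(0)+\frac{c_1}2.
\]
By \eqref{G}, $G[q]\ge\delta:=dc_1/(2\mu R)$ on $[0,\infty)$. Therefore \eqref{A} yields
\[
Sq(s)\ge p(s):=\frac\delta M\big(1-e^{-Ms/\bar c}\big)\quad\text{for }s\ge0.
\]
The function $p$ is increasing and concave, $p(0)=0$, and $p$ does not depend on $q$ or $\epsilon$. So $p\ge\epsilon r$ if we take $\epsilon:=\min\{1/2,p(L)\}$. The claim follows.

The set $\Omega$ is nonempty, closed and convex in the Banach space of continuous functions with finite norm $\sup_s e^{-|s|}|q(s)|$. Convergence in $\Omega$ is locally uniform convergence. By (a), the functions in $S(\Omega)$ have the common Lipschitz constant $M/F[\epsilon r]$, so $S(\Omega)$ is relatively compact. If $q_n\to q$ in $\Omega$, then dominated convergence gives $F[q_n]\to F[q]$ and $Sq_n\to Sq$ pointwise, hence in $\Omega$. Thus $S$ is continuous, and by Schauder's theorem it has a fixed point $q\in\Omega$.

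Put $c:=F[q]>0$. The identity $q=A_cq$ means that $q\in C^1([0,\infty))$ and $N_c[q]=0$. Letting $s\to\infty$ in this equation gives $cq'(s)\to f(q(\infty))$. Since $q$ is bounded, $f(q(\infty))=0$, and since $\epsilon\le q(\infty)\le1$, we conclude that $q(\infty)=1$.
\end{proof}

\subsection{Strict monotonicity and uniqueness}

\begin{lemma}\label{strict}
If $(c,q)$ solves \eqref{Q}, then $q'>0$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
By the equation, $q'$ is bounded. Hence $J*q$ is $C^1$ with derivative $J*q'$, and
\[
cq''=d(J*q'-q')+f'(q)q'\quad\text{in }(0,\infty).
\]
If $q'\ge0$ vanishes at some $s_0>0$, then $q''(s_0)=0$, and so $(J*q')(s_0)=0$. As $J(0)>0$, $q'$ vanishes near $s_0$. The zero set of $q'$ is therefore open and closed in $(0,\infty)$. It is empty because $q$ is not constant. Finally, $cq'(0)=d(J*q)(0)>0$.
\end{proof}

\begin{lemma}\label{unique}
Problem \eqref{Q} has at most one solution.
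\end{lemma}

\begin{proof}
Let $(c_1,q_1)$ and $(c_2,q_2)$ be solutions with $c_1\le c_2$. By Lemma \ref{strict}, $q_1/q_2$ extends to a positive continuous function on $[0,\infty)$, with value $q_1'(0)/q_2'(0)$ at $0$ and limit $1$ at infinity. Suppose that its infimum $k$ is less than $1$. Then $k>0$, and there is a largest point $s_0\ge0$ at which $k$ is attained.

The function $w:=q_1-kq_2$ is nonnegative, and $w(s_0)=w'(s_0)=0$, also when $s_0=0$. Moreover $w>0$ in $(s_0,\infty)$, so $(J*w)(s_0)>0$. At $s_0$ we get
\[
0=N_{c_1}[q_1]-kN_{c_2}[q_2]=dJ*w+\big[f(kq_2)-kf(q_2)\big]+k(c_2-c_1)q_2'>0,
\]
since the bracket is nonnegative by {\bf (f)}. This contradiction shows that $q_1\ge q_2$. Then $c_1=F[q_1]\ge F[q_2]=c_2$, so $c_1=c_2$. Exchanging the two solutions gives $q_1=q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If \eqref{Q} has a solution, then $F[q]<\infty$ and $q(\infty)=1$ imply $\int_0^\infty a<\infty$, which is {\bf (J1)}. The other assertions are Lemmas \ref{exist}, \ref{strict} and \ref{unique}.
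\end{proof}

\section{Finite spreading speed for \eqref{fb}}

From now on $(u,g,h)$ is a solution of \eqref{fb} for which spreading happens. It is enough to study $h$, because $(u(t,-x),-h,-g)$ solves a problem of the same form. In our notation,
\begin{gather}
u_t=d(J*u-u)+f(u)\quad\text{wherever }t>0\text{ and }u>0,\label{ueq}\\
h'(t)=\mu\int_0^\infty a(s)\,u(t,h(t)-s)\,ds.\label{heq}
\end{gather}
When {\bf (J1)} holds, let $(c_0,q_0)$ be the solution of \eqref{Q}. For $k,c>0$ we have
\begin{equation}\label{scale}
F[kq_0]=kc_0,\qquad N_c[kq_0]=k(c_0-c)q_0'+\big[f(kq_0)-kf(q_0)\big].
\end{equation}
By {\bf (f)}, the bracket is nonpositive for $k>1$ and nonnegative for $k<1$.

\begin{lemma}\label{upper}
If {\bf (J1)} holds, then $\limsup_{t\to\infty}h(t)/t\le c_0$.
\end{lemma}

\begin{proof}
Let $w$ solve $w'=f(w)/2$ with $w(0)>\max\{1,\|u_0\|_\infty\}$, so that $w$ decreases to $1$. Then $u<w$. Indeed, at a first point of contact \eqref{ueq} would give $w'\le u_t\le f(w)<w'$.

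Fix $k>1$ and $c>kc_0$, and put $q:=kq_0$. By \eqref{scale} and Lemma \ref{strict}, $F[q]<c$ and $N_c[q]<0$ in $(0,\infty)$. Choose $T$ with $w(T)<k=q(\infty)$, and define
\[
\xi(t):=ct+\ell,\qquad v(t,x):=q(\xi(t)-x),
\]
with $\ell$ so large that $v(T,\cdot)>u(T,\cdot)$ on $[g(T),h(T)]$. We claim that
\[
u<v\quad\text{for }t\ge T,\ g(t)\le x\le h(t).
\]
As long as this holds, we have $v(t,h(t))>0$, that is, $h(t)<\xi(t)$.

If the claim fails, there is a first time $t_0>T$ at which $u=v$ at some point $x_0\in[g(t_0),h(t_0)]$. We have $u\le v$ on $[T,t_0]\times\R$.

If $x_0\ge\xi(t_0)$, then $h$ meets $\xi$ from below at $t_0$, so $h'(t_0)\ge c$. But \eqref{heq} gives $h'(t_0)\le F[q]<c$.

If $x_0<\xi(t_0)$, then $u=v>0$ at $(t_0,x_0)$, and at this point \eqref{ueq} gives
\[
0\le u_t-v_t\le N_c[q](\xi(t_0)-x_0)<0.
\]
Both cases are impossible. So $h(t)<ct+\ell$ for all $t\ge T$, and we let $k\downarrow1$ and $c\downarrow c_0$.
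\end{proof}

The next lemma does not assume {\bf (J1)}. It provides the lower bound in both parts of Theorem \ref{thm1}.

\begin{lemma}\label{lower}
Let $c>0$, and let $q$ be a positive profile with a left derivative at every $s>0$. Suppose that
\[
q(\infty)<1,\qquad\eta:=\inf_{s>0}N_c[q](s)>0,\qquad c<F[q]\le\infty.
\]
Then $\liminf_{t\to\infty}h(t)/t\ge c$.
\end{lemma}

\begin{proof}
Choose $R>0$ so large that
\begin{equation}\label{R}
d\,a(R)<\eta\quad\text{and}\quad\mu\int_0^Ra(s)q(s)\,ds>c.
\end{equation}
Since spreading happens, there is $T>0$ such that $u>q(\infty)$ on $[T,\infty)\times[-R,0]$. Define
\[
\xi(t):=c(t-T),\qquad v(t,x):=q(\xi(t)-x).
\]
We claim that
\[
u>v\quad\text{for }t\ge T,\ -R\le x\le\xi(t).
\]
As long as this holds, we have $u(t,\xi(t))>0$, and so $h(t)>\xi(t)$.

By the choice of $T$, the inequality is true wherever $x\le0$, and in particular at $t=T$. If the claim fails, there is therefore a first time $t_0>T$ at which $u=v$ at some point $x_0\in(0,\xi(t_0)]$. We have $u\ge v$ on $[T,t_0]\times[-R,\infty)$.

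If $x_0=\xi(t_0)$, then $u(t_0,x_0)=0$. Hence $h$ meets $\xi$ from above at $t_0$, so $h'(t_0)\le c$. But \eqref{heq} and \eqref{R} give
\[
h'(t_0)\ge\mu\int_0^Ra(s)q(s)\,ds>c.
\]

If $x_0<\xi(t_0)$, put $s_0:=\xi(t_0)-x_0$. Then $u=v=q(s_0)>0$ at $(t_0,x_0)$. Since $u\ge0$, $v\le1$ and $x_0>0$,
\[
(J*u)(t_0,x_0)\ge(J*v)(t_0,x_0)-\int_{-\infty}^{-R}J(x_0-y)\,dy\ge(J*q)(s_0)-a(R).
\]
Taking left derivatives in $t$ at $(t_0,x_0)$ and using \eqref{ueq} and \eqref{R}, we find
\[
0\ge u_t-v_t\ge N_c[q](s_0)-d\,a(R)>0.
\]
Both cases are impossible. So $h(t)>c(t-T)$ for all $t\ge T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}\,{\rm (i)}]
Fix $c\in(0,c_0)$ and $k\in(c/c_0,1)$. By \eqref{scale} and Lemma \ref{strict}, $N_c[kq_0]$ is continuous and positive on $[0,\infty)$, and its lower limit at infinity is at least $f(k)>0$. Its infimum is therefore positive. Also $kq_0(\infty)=k<1$ and $F[kq_0]=kc_0>c$. Lemma \ref{lower} gives $\liminf_{t\to\infty}h(t)/t\ge c$. Letting $c\uparrow c_0$ and recalling Lemma \ref{upper}, we obtain $h(t)/t\to c_0$.
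\end{proof}

\section{Accelerating spreading for \eqref{fb}}

\begin{proof}[Proof of Theorem \ref{thm1}\,{\rm (ii)}]
Suppose that {\bf (J1)} fails, so that $\int_b^\infty a=\infty$ for every $b\ge0$. Let $c>0$ be arbitrary. Then \eqref{cond} holds, and Lemma \ref{ramp} provides $L$ such that the positive profile $q:=r_L/2$ satisfies
\[
q(\infty)=\frac12,\qquad\inf_{s>0}N_c[q](s)\ge\frac c{2L},\qquad F[q]\ge\frac\mu2\int_L^\infty a=\infty.
\]
By Lemma \ref{lower}, $\liminf_{t\to\infty}h(t)/t\ge c$. Hence $h(t)/t\to\infty$.
\end{proof}

\end{document}
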